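# The Lefschetz trace formula and a Wecken theorem for measured foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez López and Kordyukov defined a topological Lefschetz number for transversely smooth maps of a foliation whose transverse invariant measure has a continuous density. They asked whether, for diffeomorphisms, it equals the analytic Lefschetz number of Heitsch and Lazarov. We define the number for all continuous maps of compact foliated spaces and all transverse invariant measures. We prove the trace formula in this generality, also for coincidences, which answers their question. For leaves of dimension at least three we also determine the infimum of the transverse measure of the fixed point set over a leafwise homotopy class.

## 1. Introduction

### Previous results

Let $\Lambda$ be a transverse invariant measure of a smooth foliation of a closed manifold.

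* Heitsch and Lazarov [HL], extending Connes' measured index theorem [C], proved a Lefschetz trace formula for leaf preserving *diffeomorphisms* whose fixed set is a nondegenerate submanifold *transverse* to the foliation. The $K$-theoretic and higher versions [B, BH] concern isometries and also assume transversality.
* Álvarez López and Kordyukov [AK, Theorem 13.1] proved that the integral of the indices of the leafwise simple coincidences of an "ls-transverse" pair of maps is finite and homotopy invariant. They require a continuous density for $\Lambda$ and transverse differentiability of the maps. Their Question 1.1 asks whether the trace formula holds for the resulting Lefschetz number. To my knowledge it has remained open.
* In the converse direction, Bermúdez [Be, Theorem B] treats transversely *measurable* vector fields on ergodic foliations with zero Euler characteristic. The uniform theory of [KKT] treats maps of one noncompact manifold at bounded distance from the identity. On closed manifolds of dimension at least three, the least numbers of fixed points and coincidences were found by Wecken [W], Schirmer [S] and Jiang [J1].

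### Setting

Let $M,M'$ be compact metrizable foliated spaces with smooth leaves of the same dimension $p\ge1$ [MS]. Flow boxes are written $T\times\mathbb R^p$. "Smooth" and "$C^1$" refer to leafwise derivatives, which must be continuous on the whole space. Fix smooth leafwise metrics, and let $\operatorname{dist}$ be the leafwise distance, which is infinite between different leaves.

Let $\Lambda$ be **any** transverse invariant Radon measure on $M$. For a Borel subset $S$ of a flow box put
$$\Lambda(S)=\int_T\#\big(S\cap(\{t\}\times\mathbb R^p)\big)\,d\Lambda(t),$$
and extend additively to Borel subsets of $M$. Leafwise densities $\omega$ have integrals $\int\omega\,d\Lambda$, and leafwise volume gives a finite measure $\mu$ on $M$.

A *pair* $F=(f,g)$ consists of two continuous maps $M\to M'$ sending leaves into leaves, together with an isomorphism between the leafwise orientation bundle of $M$ and the pullback by $f$ of that of $M'$. Homotopies are always leafwise and transport this isomorphism. Fixed point theory is the case $f=\mathrm{id}$, where no orientability is needed. Put
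$$D_F(x)=\operatorname{dist}(f(x),g(x)),\qquad Z=Z(F)=\{x:f(x)=g(x)\}.$$

A coincidence $z$ that is isolated in its leaf has an index $\iota(z)$, the local degree of $f-g$. It is *nondegenerate* if the leafwise differential $df_z-dg_z$ is invertible. We call $F$ **regular** if it is $C^1$, $\Lambda(Z)<\infty$, almost every coincidence is nondegenerate, and
$$\int_M D_F^{\,1-p}\,d\mu<\infty. \tag{1}$$

### New results

**Theorem A.** *Every pair is homotopic to a regular pair. There is a unique homotopy invariant $L_\Lambda$ of pairs such that*
$$L_\Lambda(F)=\int_Z\iota\,d\Lambda\qquad\text{for all regular }F.$$
*If $L_\Lambda(F)\neq0$, then $Z$ meets the support of $\Lambda$. In the setting of [AK], ls-transverse pairs are regular.*

For a $C^1$ pair define
$$\operatorname{tr}_k(F)=\int_M\sum_i g^*h_i\wedge f^*(*h_i)\,d\Lambda .$$
Here $(h_i)$ is an orthonormal basis of the $L^2$ harmonic $k$-forms on the leaf containing $f(x)$ and $g(x)$. The integrand is zero where these points lie in different leaves.

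**Theorem B.** *Each $\operatorname{tr}_k(F)$ converges absolutely and is a homotopy invariant, so it extends to all pairs. For every pair,*
$$L_\Lambda(F)=\sum_{k=0}^p(-1)^k\operatorname{tr}_k(F).$$
*If $g$ is a leaf preserving diffeomorphism, the right side for $F=(\mathrm{id},g)$ is the Heitsch–Lazarov Lefschetz number of the leafwise de Rham complex. In particular, [AK, Question 1.1] has an affirmative answer.*

The maps need not be proper on leaves or have bounded leafwise displacement, and $g^*$ need not be bounded on $L^2$.

Two coincidences are *Nielsen equivalent* if they are joined by a leafwise path $c$ such that $f\circ c$ and $g\circ c$ are leafwise homotopic rel endpoints. If $\Lambda(Z)<\infty$, then $Z$ is discrete in almost every leaf. Let $Z_e$ be the union of the finite Nielsen classes $[z]$ of nonzero total index, and set
$$N_\Lambda(F)=\int_{Z_e}\frac{d\Lambda(z)}{\#[z]}.$$
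For regular $F$ set
$$R_\Lambda(F)=\sup_u\int_Z u\,\iota\,d\Lambda ,$$
where $u:Z\to[-1,1]$ runs over the Borel functions that are constant on Nielsen classes.

**Theorem C.** *The numbers $N_\Lambda$ and $R_\Lambda$ are homotopy invariants, so they extend to all pairs. If $p\ge3$, then*
$$\inf_{F'\simeq F}\Lambda(Z(F'))=N_\Lambda(F),\qquad \inf_{F'\simeq F,\ F'\text{ regular}}\Lambda(Z(F'))=R_\Lambda(F).$$
*If $f$ is smooth, for instance $f=\mathrm{id}$, it suffices to deform $g$.*

All maps and homotopies here are transversely continuous, and no amenability is assumed. For $p=2$ the first equality fails already for a single closed leaf [J2].

**Corollary D.** *Let $p\geq 3$, let $\Lambda$ be ergodic, and let $g$ be continuous and leaf preserving. Suppose that almost every leaf is simply connected, or that $g\simeq\mathrm{id}$. Then*
$$\inf\{\Lambda(\operatorname{Fix}g'):g'\simeq g,\ (\mathrm{id},g')\text{ regular}\}=\Big|\sum_k(-1)^k\operatorname{tr}_k(\mathrm{id},g)\Big|.$$

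Section 7 shows that (1) cannot be dropped from Theorem A, and that ls-transverse representatives need not exist.

The proofs use several classical ideas: transgression of Thom forms, the heat kernel method, Wecken's merging of fixed points along arcs, and the Alexander trick.

## 2. Preliminaries

By compactness, the leaves have uniformly bounded geometry, and continuous maps sending leaves into leaves are uniformly continuous for $\operatorname{dist}$. The sets $\{\operatorname{dist}\le c\}$ are compact, so $D_F$ is lower semicontinuous. Fix $r>0$ such that $10r$ is less than the convexity radius of all leaves of $M'$.

We use the following standard forms of invariance of $\Lambda$ [C, MS]. Let $S$ be a Borel set meeting each leaf in a countable set.

* If $S$ is null, so is its saturation.
* Borel injections of $S$ that move points within their leaves preserve $\Lambda$.
* If $Y\subset M$ is Borel and $\pi:Y\to S$ is a Borel map moving points within their leaves, then
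$$\mu(Y)=\int_S\operatorname{vol}(\pi^{-1}(z))\,d\Lambda(z). \tag{2}$$

We also use the Lusin–Novikov theorem: a Borel relation with countable sections is a countable union of graphs of Borel partial functions.

**Smoothing.** Let $\kappa\geq0$ be a bump function at $0$. Replace $f(x)$ by the Riemannian centre of mass of the image under $f$ of the measure $\kappa(\operatorname{dist}(x,\cdot)^2/\eta^2)\operatorname{vol}$. By the implicit function theorem this gives smooth maps, and they converge to $f$ uniformly for $\operatorname{dist}$ as $\eta\to0$. Uniformly close maps are homotopic along short geodesics. Thus every pair is homotopic to a nearby smooth pair. By subdividing a homotopy in time, we see that homotopic $C^1$ pairs are joined by a $C^1$ homotopy.

**Moving points.** Choose smooth leafwise vector fields $X_1,\dots,X_n$ spanning the leafwise tangent spaces of $M'$, and put $X_a=\sum a_iX_i$ for $a\in\mathbb R^n$. Let $\sigma_z$ be a linear right inverse of $a\mapsto X_a(z)$, smooth in $z$.

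For a piecewise $C^1$ leafwise path $c$ in $M'$, let $\Phi_c^s$ be the flow of the time dependent field $X_{\sigma(\dot c(s))}$. The maps $\Phi^s_c$ are leaf preserving homeomorphisms of $M'$, and
$$\Phi_c^s(c(0))=c(s).$$
They depend continuously on $(c,\dot c)$, are smooth in smooth families, and equal the identity when $c$ is constant.

**Lemma 1 (Stokes).** *Let $\alpha$ be a Borel leafwise $(p-1)$-form, twisted by the orientation bundle, with $\int|\alpha|\,d\mu<\infty$. Suppose that on almost every leaf*
$$d\alpha=\omega-\sum_{z\in S}c(z)\delta_z$$
*as currents, where $\omega$ is an integrable density and $c\in L^1(S,\Lambda)$. Then $\int\omega\,d\Lambda=\int_Sc\,d\Lambda$.*

*Proof.* Take a finite smooth partition of unity $(\rho_j)$ subordinate to flow boxes. Testing against $\rho_j$ on each plaque and integrating gives
$$\int\rho_j\omega\,d\Lambda-\int_S\rho_jc\,d\Lambda=-\int d\rho_j\wedge\alpha\,d\Lambda .$$
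Sum over $j$. ∎

**Lemma 2 (generic parameters).** *Let $T_0$ be compact, and let $B\subset\mathbb R^p$ and $Q\subset\mathbb R^m$ be closed balls. Let $F_a(t,y)$ be a family of pairs, smooth in $(y,a)$ near $B\times Q$, with derivatives continuous in $(t,y,a)$, $t\in T_0$. Suppose that at every coincidence the differential $df-dg$ in the variables $(y,a)$ is onto.*

*Then for each $t$ and almost every $a$, all coincidences of $F_a$ in $\{t\}\times B$ are nondegenerate. If $\nu(t,a)$ is their number, then*
$$\sup_{t\in T_0}\int_Q\Big(\nu(t,a)+\int_BD_{F_a}(t,y)^{1-p}\,dy\Big)\,da<\infty .$$

*Proof.* Near a coincidence $(t_0,y_0,a_0)$ both maps take values in one flow box. Let $v_t(y,a)\in\mathbb R^p$ be the difference of their plaque coordinates. Locally $D_{F_a}\ge c|v_t|$ with $c>0$.

For $t$ near $t_0$, the components of $v_t$ are the first $p$ coordinates of a chart on a fixed neighbourhood of $(y_0,a_0)$, with bi-Lipschitz constants independent of $t$. So on this neighbourhood both the integral of $D^{1-p}$ and the $m$-dimensional volume of the coincidence manifold are bounded independently of $t$.

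Finitely many such neighbourhoods cover all coincidences, and $D$ is bounded below outside them. Now apply the area formula and Sard's theorem to the projection of the coincidence manifold to $Q$. Its critical points are exactly the degenerate coincidences. ∎

## 3. Proof of Theorem A

### The Thom form

Let $\Theta$ be a smooth Thom form of the leafwise tangent bundle of $M'$. It is a leafwise closed $p$-form, twisted by the orientation bundle, with fibre integral $1$ and support in the vectors of length at most $r/2$. It can be constructed from the Levi-Civita connection [MQ].

For $\operatorname{dist}(a,b)<r$ put $w(a,b)=-\exp_a^{-1}b$. For $0<\varepsilon\le1$ put
$$\tau_\varepsilon=(w/\varepsilon)^*\Theta,\qquad\tau=\tau_1,$$
extended by zero. For each leaf $L'$ these are closed forms on $L'\times L'$, twisted by the orientation bundle of the first factor. As $\varepsilon\to0$ they converge to the current $\delta$ of the diagonal, which in coordinates is $\delta_0(a-b)\bigwedge_j(da_j-db_j)$.

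Let $\xi$ be the radial vector field on the tangent bundle. Cartan's formula gives
$$\tau-\tau_\varepsilon=d\gamma_\varepsilon,\qquad \gamma_\varepsilon=-\int_\varepsilon^1(w/s)^*(i_\xi\Theta)\,\frac{ds}s .$$
The form $(w/s)^*(i_\xi\Theta)$ has norm at most $C|w|s^{-p}$ and vanishes for $s<2|w|/r$. Hence, uniformly in $\varepsilon$ and in the leaf,
$$|\gamma_\varepsilon|\le C\operatorname{dist}^{1-p},\qquad \operatorname{supp}\gamma_\varepsilon\subset\{\operatorname{dist}\le r/2\}. \tag{3}$$
Off the diagonal, $\gamma_\varepsilon$ converges to a form $\gamma$ with the same bounds, and
$$\tau-\delta=d\gamma. \tag{4}$$

For a pair or a homotopy $F$, put $W_F=\{D_F<r\}$. A *weight* is a bounded Borel function on $W_F$ that is locally constant along the leaves. For a homotopy, the leaves are the sets $L\times[0,1]$.

**Proposition 3.**

(i) *If $F$ is regular and $u$ is a weight, then $\int u\,F^*\tau\,d\Lambda=\int_Zu\,\iota\,d\Lambda$.*

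(ii) *If $H=(F_s)$ is a $C^1$ homotopy and $u=(u_s)$ is a weight on $W_H$, then $\int u_0F_0^*\tau\,d\Lambda=\int u_1F_1^*\tau\,d\Lambda$.*

*Proof.* (i) On almost every leaf all coincidences are nondegenerate. Near such a coincidence $z$, the section $w\circ F$ is, in a trivialization, a local $C^1$ diffeomorphism with derivative $df_z-dg_z$. Therefore $F^*\tau_\varepsilon\to\sum\iota(z)\delta_z$ on that leaf. By (3), $F^*\gamma_\varepsilon\to F^*\gamma$ in $L^1_{\rm loc}$.

Since $u$ is locally constant near the supports of these forms,
$$d(u\,F^*\gamma)=u\,F^*\tau-\sum_z u(z)\iota(z)\delta_z .$$
By (1) and (3), $uF^*\gamma$ is integrable. Apply Lemma 1.

(ii) The form $uH^*\tau$ is continuous and weakly closed on each $L\times[0,1]$. Hence
$$u_1F_1^*\tau-u_0F_0^*\tau=d\int_0^1 i_{\partial_s}(uH^*\tau)\,ds .$$
The primitive is bounded and Borel, so Lemma 1 applies. ∎

### Conclusion of the proof

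Define $L_\Lambda(F)=\int F_1^*\tau\,d\Lambda$ for any $C^1$ pair $F_1\simeq F$. By Proposition 3 with $u=1$, this is a well defined homotopy invariant and satisfies the index formula.

For a smooth pair $(f,g)$ put $g_a(x)=\exp_{g(x)}X_a(g(x))$, with $a$ in a small ball $Q\subset\mathbb R^n$. The derivative in $a$ is onto. Apply Lemma 2 to finitely many compact boxes covering $M$ and integrate against $\Lambda$. By Fubini's theorem, $(f,g_a)$ is regular for almost every $a$. This proves that regular representatives exist, and hence that $L_\Lambda$ is unique.

If $Z$ misses $\operatorname{supp}\Lambda$, then $D_F$ is bounded below there. The same holds for a close smooth approximation. That approximation is then regular with $\Lambda(Z)=0$, so $L_\Lambda(F)=0$.

Finally, let $M$ be a smooth foliated manifold of codimension $q$, let $\Lambda$ have a continuous density, and let $F$ be ls-transverse. This means that $F$ is $C^1$ in all directions and that, near each coincidence, $f(x)$ and $g(x)$ lie in one plaque and the difference $v$ of their plaque coordinates is a submersion to $\mathbb R^p$.

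Near $Z$ we have $D_F\ge c|v|$, which gives (1). The set $Z$ is a compact $C^1$ manifold of dimension $q$. The degenerate coincidences are the critical points of its projections to local transversals. So the area formula shows that $\Lambda(Z)<\infty$ and that the degenerate coincidences form a null set. Thus $F$ is regular, and $L_\Lambda(F)$ is the integral in [AK, Theorem 13.1]. ∎

## 4. Proof of Theorem B

We use two standard facts. On an $m$-manifold of bounded geometry, the heat kernel on forms satisfies
$$|\nabla^jk_t(x,y)|\le C\,t^{-(m+j)/2}e^{-c\operatorname{dist}(x,y)^2/t}\qquad(0<t\le t_0), \tag{5}$$
with constants depending only on $j$, $t_0$ and the bounds on the geometry [BE]. Passing to a double cover gives the same estimate for our twisted forms. Also, leafwise heat kernels are Borel on the leaf equivalence relation [C, MS].

Fix a leaf $L'$. To the kernel of a degree preserving operator on forms on $L'$, associate a twisted $p$-form on $L'\times L'$ by the rule
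$$\beta(b)\otimes\alpha(a)\longmapsto(-1)^k\operatorname{pr}_2^*\beta\wedge\operatorname{pr}_1^*(*\alpha),\qquad k=\deg\alpha=\deg\beta.$$
The identity operator corresponds to $\delta$, because in an orthonormal frame
$$\sum_I(-1)^{|I|}db_I\wedge *da_I=\bigwedge_j(da_j-db_j).$$
Let $K_t$ correspond to $e^{-2t\Delta}$. The harmonic projection $P=\bigoplus P_k$ corresponds to
$$K_\infty=\sum_k(-1)^k\Pi_k,\qquad \Pi_k=\sum_i\operatorname{pr}_2^*h_i\wedge\operatorname{pr}_1^*(*h_i).$$

**Step 1: $K_t$ differs from $\tau$ by the differential of a bounded form.** Let $E_t$ be the heat semigroup on twisted forms on $L'\times L'$. Volume grows at most exponentially. So by (5), $E_t$ maps currents with uniformly bounded mass on unit balls to bounded smooth forms, and it commutes with $d$. For $t\le t_0$ it is uniformly bounded on $L^\infty$. All these bounds are independent of the leaf.

The heat kernel of a product is the product of the heat kernels, and $*$ commutes with $\Delta$. Hence $E_t\delta$ corresponds to $e^{-t\Delta}\circ\mathrm{id}\circ e^{-t\Delta}$, that is, $E_t\delta=K_t$. Using $d\tau=0$ and (4), we get
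$$\tau-K_t=(\tau-E_t\tau)+E_t(\tau-\delta)=d\beta_t,\qquad \beta_t=\int_0^tE_sd^*\tau\,ds+E_t\gamma .$$

By (3), $\gamma$ has uniformly bounded mass on unit balls. So for each fixed $t$, the forms $\beta_t$ are smooth on each $L'\times L'$, Borel, and bounded independently of the leaf. For a $C^1$ pair $F$ the leafwise differential is bounded, so $F^*\beta_t$ is bounded. Lemma 1 gives
$$L_\Lambda(F)=\int F^*K_t\,d\Lambda\qquad\text{for all }t>0. \tag{6}$$

**Step 2: the limit $t\to\infty$.** For $t\ge1$ the matrix entries of the heat kernel of $L'$ are
$$k_{2t}(b,a)=\big\langle e^{-(2t-2)\Delta}k_1(\cdot,a),\,k_1(\cdot,b)\big\rangle_{L^2}.$$
By (5), the norms $\|k_1(\cdot,a)\|_{L^2}$ are uniformly bounded. Thus $K_t$ is uniformly bounded for $t\ge1$. By the spectral theorem it converges pointwise to $K_\infty$. In particular the bihomogeneous components $\pm\Pi_k$ of $K_\infty$ are bounded and Borel. Dominated convergence in (6) gives
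$$L_\Lambda(F)=\sum_k(-1)^k\int F^*\Pi_k\,d\Lambda=\sum_k(-1)^k\operatorname{tr}_k(F).$$

**Step 3: invariance of each trace.** On a complete manifold, $L^2$ harmonic forms are closed and coclosed. The series for $\Pi_k$ converges locally with all derivatives, by elliptic regularity. So $\Pi_k$ is closed. The proof of Proposition 3(ii), with $H^*\Pi_k$ in place of $uH^*\tau$, shows that $\operatorname{tr}_k$ is a homotopy invariant.

**Step 4: comparison with [HL].** For $f=\mathrm{id}$, the integrand of $\operatorname{tr}_k$ is $\sum_i\langle g^*h_i,h_i\rangle\operatorname{vol}$. This is the pointwise trace of the kernel of $g^*P_k$.

If $g$ is a leaf preserving diffeomorphism, then $g^*$ is uniformly bounded on the $L^2$ forms of the leaves. It therefore belongs to the von Neumann algebra of the foliation, in which $P_k$ has finite trace. Hence
$$\operatorname{tr}_k(\mathrm{id},g)=\operatorname{Tr}_\Lambda(g^*P_k)=\operatorname{Tr}_\Lambda(P_kg^*P_k).$$
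The alternating sum of these traces is the analytic Lefschetz number of [HL]. ∎

## 5. Invariance of $R_\Lambda$ and $N_\Lambda$

Extend Nielsen equivalence to $W_F$ as follows. Put $x\sim y$ if, for some leafwise path $c$ from $x$ to $y$, the loop formed by $f\circ c$, $g\circ c$ and the two short geodesics joining their endpoints is null-homotopic in its leaf. The classes are open in the leaves.

This relation is Borel. To see this, choose a small $\eta$ such that $f$ and $g$ send $\eta$-close points to $r$-close points. Then $x\sim y$ if and only if there are a chain $x=x_0,\dots,x_l=y$ with steps at most $\eta$ and a finite rectangular array of points of $M'$ such that:

* adjacent entries are at distance at most $r$;
* the bottom and top rows are $(f(x_i))$ and $(g(x_i))$;
* the two side columns lie in the closed $r$-balls about $f(x)$ and $f(y)$.

Indeed, one samples a null-homotopy to get an array, and fills in the small squares of an array to get a null-homotopy. The conditions are closed, so the relation is $\sigma$-compact.

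The same argument applies to homotopies $H$, and to paths confined to a given flow box. On either end of $M\times[0,1]$, the relation of $H$ restricts to that of the end pair, since paths can be deformed into that end.

**Invariance of $R_\Lambda$.** Let $H$ be a $C^1$ homotopy between regular pairs $F_0,F_1$. Let $u_0:Z(F_0)\to[-1,1]$ be Borel and constant on classes. Discard the null set of leaves in which $Z(F_0)$ is not discrete.

Extend $u_0$ to $W_H$ so that it is constant on classes and zero on the classes missing $Z(F_0)\times\{0\}$. By Lusin–Novikov the extension $u$ is Borel, so it is a weight. Proposition 3 gives
$$\int_{Z(F_0)}u_0\,\iota\,d\Lambda=\int_{Z(F_1)}u_1\,\iota\,d\Lambda\le R_\Lambda(F_1).$$
By symmetry, $R_\Lambda(F_0)=R_\Lambda(F_1)$.

**Invariance of $N_\Lambda$.** Let $H$ be a continuous homotopy between pairs with $\Lambda(Z(F_i))<\infty$. Discard the leaves in which either coincidence set is not discrete. Using a Borel linear order, select the least point of each finite class of $F_0$. Then $N_\Lambda(F_0)$ is the measure of the set of selected points whose class has nonzero index.

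For a selected point $z$ in a leaf $L$, let $W(z)\subset L\times[0,1]$ be the class of $(z,0)$ in $W_H$. These sets are disjoint. Applying (2) on each slice $M\times\{s\}$ gives
$$\int\operatorname{vol}W(z)\,d\Lambda(z)\le\mu(M).$$
So almost every $W(z)$ has finite volume.

The set $C(z)=W(z)\cap Z(H)$ is open and closed in the coincidence set of $H$ on $L\times[0,1]$. By uniform continuity, $W(z)$ contains a ball of fixed radius about each point of $C(z)$. Such balls have volume bounded below. So for almost every $z$ the set $C(z)$ is bounded, and hence compact.

By the classical homotopy invariance of the local coincidence index, the two ends of $C(z)$ have the same total index. If this index is nonzero, the end at $s=1$ is a nonempty finite class of $F_1$.

By symmetry we obtain, off a null set, a Borel bijection between the finite classes of nonzero index of $F_0$ and those of $F_1$. Corresponding classes lie in the same leaf. Hence $N_\Lambda(F_0)=N_\Lambda(F_1)$.

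**Lower bounds.** We have $N_\Lambda\le\Lambda(Z)$ for every pair, and $R_\Lambda\le\Lambda(Z)$ for regular pairs. This gives the inequalities "$\ge$" in Theorem C.

## 6. Removing coincidences

In this section $p\ge3$ and $f$ is smooth. For a finite set $A$ of isolated coincidences, let $\iota(A)$ be its total index. Put $e(A)=1$ if $\iota(A)\neq0$, and $e(A)=0$ otherwise.

To keep transverse continuity, a deformation performed on some plaques must be partly performed on nearby plaques. We therefore need to control the number of coincidences at all intermediate times.

**Lemma 4.** *Let $T\times\mathbb R^p$ be a flow box, and suppose that $Z(f,g)$ is discrete in the plaque over $t_0$. Let $A$ be a finite set of at least two coincidences in this plaque, which are Nielsen equivalent through paths in the plaque.*

*Then there are a smoothly embedded closed ball $B\subset\mathbb R^p$, a compact neighbourhood $T_0$ of $t_0$, and a homotopy $g_s$ of $g|_{T_0\times B}$, stationary near $T_0\times\partial B$, with the following properties. The coincidence set of $(f,g)$ in $\{t_0\}\times B$ is $A$, and it lies in the interior. The number $\nu(t,s)$ of coincidences of $(f,g_s)$ in $\{t\}\times B$ satisfies*
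$$\nu(t,1)\le e(A),\qquad \nu(t,s)\le\nu(t,0)+1. \tag{a}$$

*Suppose moreover that $g$ is smooth, that the points of $A$ are nondegenerate, and that $\iota(A)=0$. Then one can arrange instead that*
$$\nu(t,1)=0,\quad\text{and the family }(f,g_s),\ s\in Q=[0,1],\text{ satisfies the hypotheses of Lemma 2.} \tag{b}$$

*Proof.* Choose a smooth embedded arc $\Gamma$ in the plaque that passes through $A$, has its endpoints in $A$, and misses the other coincidences. Let $B$ be a thin ball neighbourhood of $\Gamma$, and identify $B$ with the unit ball. We shrink $T_0$ whenever necessary. It suffices to keep the homotopy stationary on $\partial B$, since $B$ can be enlarged slightly afterwards.

*Step 1: make $f$ constant on plaques.* Let $c_{t,y}(s)=f(t,sy)$. Applying $(\Phi^s_{c_{t,y}})^{-1}$ to both $f(t,y)$ and $g(t,y)$ gives a homotopy of pairs with constant coincidence set. It preserves indices and Nielsen equivalence, and it ends with the first map equal to $b(t):=f(t,0)$.

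A deformation of the new second map can be transported back by $\Phi^1_{c_{t,y}}$. So for (a) we may assume that $f(t,y)=b(t)$. Let $U'$ be a flow box about $b_0=b(t_0)$. Let $V$ be the plaque of $b_0$ and $L'$ its leaf.

*Step 2: move the image of $\Gamma$ into $V$.* Remove from $B$ small disjoint open balls about the points of $A$ whose closures are mapped into $V$ by $g(t_0,\cdot)$. Call the remainder $C$.

Each arc of $\Gamma\cap C$ is mapped to a path in $L'\setminus\{b_0\}$ with endpoints in $V\setminus\{b_0\}$. Plaques are simply connected, so Nielsen equivalence implies that this path is homotopic in $L'$, rel endpoints, to a path in $V\setminus\{b_0\}$. Since $p\ge3$, the homotopy can be chosen to avoid $b_0$.

The homotopy extension property now gives a homotopy of $g(t_0,\cdot)|_C$ in $L'\setminus\{b_0\}$, rel $\partial C$, after which $\Gamma$ is mapped into $V$. Extend it to $B$ as a stationary homotopy. After a fine subdivision of the time interval, we may assume that its tracks $c_y$ are piecewise geodesic.

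Extend it to nearby plaques by the formula $\Phi^s_{c_y}(g(t,y))$. By compactness, for small $T_0$ no coincidences occur in $T_0\times C$. So the coincidence set does not change.

After this homotopy there is a closed ball $B_1\subset\operatorname{int}B$, with $\Gamma$ in its interior, such that both maps send $T_0\times B_1$ into $U'$. For small $T_0$, all coincidences in $T_0\times B$ lie in $T_0\times\operatorname{int}B_1$.

*Step 3: merge the coincidences.* Let $v_t:B_1\to\mathbb R^p$ be the difference of the plaque coordinates of the two maps. For small $T_0$ it has no zeros on $\partial B_1$. We deform $g$ by deforming $v_t$ rel $\partial B_1$. If the two maps send $\{t\}\times B_1$ into the same plaque, the coincidences are the zeros of $v_t$. Otherwise there are none at any time.

Identify $B_1$ with the unit ball. For a map $v$ without zeros on the boundary, define the Alexander homotopy
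$$\mathcal A_sv(y)=m\,v(y/m),\qquad m=\max(s,|y|),\quad 0\le s\le 1,$$
with value $0$ when $m=0$. We have $\mathcal A_1v=v$. For $s>0$, the map $\mathcal A_sv$ has as many zeros as $v$. The map $\mathcal A_0v$ has exactly one zero and depends only on $v|_{\partial B_1}$. Deforming $v_t$ to $\mathcal A_0v_t$ proves (a) when $\iota(A)\ne0$.

If $\iota(A)=0$, then $v_{t_0}|_{\partial B_1}$ has degree zero, so it has a nowhere zero extension $\bar v$ to $B_1$. For $t$ near $t_0$,
$$\bar v_t=\bar v+\mathcal A_0v_t-\mathcal A_0v_{t_0}$$
is a nowhere zero extension of $v_t|_{\partial B_1}$. Continue the homotopy from $\mathcal A_0v_t=\mathcal A_0\bar v_t$ to $\bar v_t$. This proves (a).

*Step 4: the smooth case.* Return to the original $f$, and restrict the homotopy from (a) to the plaque over $t_0$. By relative smooth approximation and transversality, we can replace it by a smooth homotopy $c_y(s)$ such that:

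* it starts at $g(t_0,\cdot)$ and ends without coincidences;
* it is stationary near $\partial B$ and near $s=0,1$;
* the map $(y,s)\mapsto(f(t_0,y),c_y(s))$ is transverse to the diagonal.

Near $s=0$, transversality holds already because the points of $A$ are nondegenerate. Put $g_s(t,y)=\Phi^s_{c_y}(g(t,y))$. By compactness, transversality and the absence of coincidences at $s=1$ persist for $t$ near $t_0$. ∎

A *block* is a finite subset of a Nielsen class. A Borel family of disjoint blocks carries a measure, again written $\Lambda$, obtained by selecting one point in each block.

**Proposition 5.** *Let $(f,g)$ be smooth and regular, let $\mathcal B$ be a Borel family of disjoint blocks, and let $\varepsilon>0$. There is $g'\simeq g$ with*
$$\Lambda(Z(f,g'))\le\Lambda(Z(f,g))-\int_{\mathcal B}\big(\#A-e(A)\big)\,d\Lambda(A)+\varepsilon. \tag{7}$$
*If all blocks have index zero, then $(f,g')$ can be chosen smooth and regular.*

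*Proof.* Discard the null set of leaves containing degenerate coincidences. Discard also the one-point blocks, which contribute nothing to (7).

*Placing the blocks in flow boxes.* Join the points of a block successively by paths that witness their equivalence. Since $p\ge3$, the concatenation can be perturbed, keeping these points fixed, to a smooth embedded arc. Such an arc lies in a flow box: extend its tangent field to a leafwise vector field and flow a small cross-section along it.

Since $M$ is second countable, there is a countable family of flow boxes such that every compact subset of any flow box lies in one of them. Assign each block to the first of these boxes in which its points are Nielsen equivalent through paths in one plaque. By Section 5, this assignment is Borel.

By Lusin–Novikov, we can split $\mathcal B$ into countably many families of the form
$$A_t=\{(t,y_1(t)),\dots,(t,y_m(t))\},\qquad t\in K\subset T,$$
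each in one flow box, with $m$ and $\iota(A_t)$ constant. At an arbitrarily small loss in (7), we keep only finitely many families. By Lusin's theorem we may also assume that each $K$ is compact and that each $y_i$ is continuous. The unions of the blocks in these families are disjoint compact sets $Y_1,\dots,Y_J\subset Z$.

*The induction.* We treat the families in order. The homotopy at stage $j$ will be stationary near $Y_{j+1}\cup\dots\cup Y_J$. So the later blocks keep their indices, their nondegeneracy, and their equivalence within plaques. It suffices to prove (7), with an arbitrarily small error, for one family $(A_t)_{t\in K}$ and the current map $g$. When all blocks have index zero, we must also preserve smoothness and regularity.

The current coincidence set has finite measure. So Lemma 4 applies to $A_{t_0}$ for almost every $t_0\in K$. Shrink its neighbourhood $T_0$ so that $T_0\times B$ misses the later sets $Y_i$ and contains $A_t$ for all $t\in K\cap T_0$.

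Countably many of the sets $\operatorname{int}T_0$ cover almost all of $K$. By inner regularity, there are finitely many disjoint compact sets $K_l\subset K$ that exhaust $K$ up to arbitrarily small measure, each contained in one such set $\operatorname{int}T_{0,l}$. Fix the corresponding balls $B_l$ and homotopies $g^l_s$.

Next choose disjoint open sets $O_l$ with $K_l\subset O_l\subset T_{0,l}$ and with $\Lambda(O_l\setminus K_l)$ as small as we wish. Choose continuous functions $\lambda_l:T\to[0,1]$ with compact support in $O_l$ that equal $1$ on $K_l$. Set
$$g'(t,y)=g^l_{\lambda_l(t)}(t,y)\quad\text{on }O_l\times B_l,\qquad g'=g\quad\text{elsewhere}.$$
This map is continuous and homotopic to $g$.

Use version (a) of Lemma 4. Over $t\in K_l$, the number of coincidences drops by at least $\#A_t-e(A_t)$. Over $O_l\setminus K_l$, it rises by at most one. This proves (7).

*Preserving regularity.* If all blocks have index zero, use version (b), and replace $\lambda_l$ by
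$$\lambda_l^\theta=\min\big(1,\max(0,2\lambda_l-\theta)\big),\qquad\theta\in[0,1].$$
These functions still equal $1$ on $K_l$ and have compact support in $O_l$. The resulting map $g'$ is smooth, because $\lambda^\theta_l$ is constant on plaques.

For each $t$, the image of the measure $d\theta$ under $\theta\mapsto\lambda_l^\theta(t)$ is at most $\delta_0+\delta_1+ds$. At $s=0$ we have the current regular pair. At $s=1$ there are no coincidences in the compact set $T_{0,l}\times B_l$. So Lemma 2 and Fubini's theorem show that $(f,g')$ is regular for almost every $\theta$.

They also show that the mean over $\theta$ of the increase in $\Lambda(Z)$ over $O_l\setminus K_l$ is at most $C_l\,\Lambda(O_l\setminus K_l)$. Here $C_l$ is the bound of Lemma 2, which was fixed before $O_l$ was chosen. A suitable $\theta$ therefore gives both regularity and (7). ∎

### Proof of Theorem C

It remains to prove the inequalities "$\le$". By Section 3 we may assume that $F$ is smooth and regular, without changing $f$ if $f$ was already smooth. Off a null set, Nielsen equivalence on $Z$ is a Borel equivalence relation with countable classes.

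*The first equality.* For every $m$, a countable Borel equivalence relation with infinite classes has a Borel subrelation all of whose classes have exactly $m$ elements [KM, §7]. Apply this to the infinite Nielsen classes. Let $\mathcal B$ consist of the resulting $m$-element sets and of all finite Nielsen classes. Proposition 5 gives
$$\Lambda(Z(f,g'))\le N_\Lambda(F)+\Lambda(Z(F))/m+\varepsilon .$$
Let $m\to\infty$ and $\varepsilon\to0$.

*The second equality.* By the Feldman–Moore theorem, the Nielsen relation is the union of the graphs of countably many Borel involutions [KM, §1]. Go through them in order, and match a point with its image whenever both are still unmatched and have opposite indices.

At the end, the unmatched points in any one class have the same index. Let $u$ be this index on that class, and let $u=0$ on classes without unmatched points. The function $u$ is Borel. The matched points cancel in $\int u\iota\,d\Lambda$, by invariance of $\Lambda$. Hence
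$$\Lambda(\text{unmatched points})=\int_Zu\,\iota\,d\Lambda\le R_\Lambda(F).$$
Apply Proposition 5 to the matched pairs. It gives a regular pair with $\Lambda(Z(f,g'))\le R_\Lambda(F)+\varepsilon$. ∎

### Proof of Corollary D

Choose a regular representative $F$. If $g\simeq\mathrm{id}$, choose it so close to $(\mathrm{id},\mathrm{id})$ that $W_F=M$. In both cases of the corollary, almost every leaf then contains at most one Nielsen class. By ergodicity, every $u$ in the definition of $R_\Lambda$ is constant almost everywhere. So $R_\Lambda=|L_\Lambda|$, and Theorems B and C give the result. ∎

## 7. Two examples

**Condition (1) cannot be dropped, even for leafwise diffeomorphisms.** Take a translation invariant random spanning tree of $\mathbb Z^2$ with one end, for example the uniform spanning tree [P]. Orient its edges towards the end. Give each tree edge a flux equal to the finite number of vertices behind it, and give the other edges flux zero. The net flux out of every vertex is $1$.

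Near the dual square grid, define a smooth unit vector field $v$ that equals $(1,0)$ near the corners. Along each side of a square, traversed counterclockwise, let it make as many turns as the flux leaving the square through that side. Its degree around each square is $1$. Extend it smoothly to each square with a single nondegenerate zero of index $+1$, by a rule depending only on the four fluxes.

Let $(\rho_m)_{m\in\mathbb Z^2}$ be a partition of unity by translates of one bump function. Up to translation, each field $\rho_mv$ belongs to a fixed countable list $v_1,v_2,\dots$. Multiply each term of type $v_i$ by $(1+\|v_i\|_{C^i})^{-1}$ and sum the terms.

The new random field has the same zeros and indices, and each of its derivatives has a deterministic bound. Its law $\Lambda$ is therefore a $\mathbb Z^2$-invariant probability measure on a compact invariant set $X\subset C^\infty(\mathbb R^2,\mathbb R^2)$. On $M=(X\times\mathbb R^2)/\mathbb Z^2$ put
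$$g[v,y]=[v,\,y-\varepsilon v(y)].$$

For small $\varepsilon$ this is a leafwise diffeomorphism. Almost all its fixed points are nondegenerate, and $\Lambda(Z)=\int_Z\iota\,d\Lambda=1$. But $g$ is homotopic to a small translation, so $L_\Lambda(\mathrm{id},g)=0$.

Thus on foliated spaces an index formula cannot rest only on almost everywhere isolation and integrability of the index. These are the hypotheses stated for vector fields in Theorem A of the arXiv version of [Be], a result we have not used.

**ls-transverse representatives need not exist.** Let
$$M=(\mathbb R/\mathbb Z\times S^2)\big/\big((x,y)\sim(-x,-y)\big),$$
foliated by the images of the spheres, with $\Lambda=|dx|$. The diffeomorphism $g[x,y]=[-x,y]$ preserves each leaf.

Any $g'\simeq g$ lifts to a map $(x,y)\mapsto(-x,g'_x(y))$ with $g'_0\simeq\mathrm{id}_{S^2}$. So $g'_0$ has a fixed point $y_0$. Near $[0,y_0]$, the map $g'$ sends the plaque $x$ to the plaque $-x$. Hence $(\mathrm{id},g')$ is not ls-transverse.

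So the approximation argument of [AK] needs an additional hypothesis on holonomy, at their Proposition 11.3. Theorems A and B apply to this example as they stand.
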